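\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BBE}{\mathbb{E}}
\newcommand{\BFP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}

\title{Optimal color bounds for rainbow Hamilton cycles\\ in random and pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Krivelevich, Lee and Sudakov proved that if $p\gg\frac{\log n}{n}$, then asymptotically almost surely every edge-coloring of $G(n,p)$ with at most $\mu np$ edges of each color has a rainbow Hamilton cycle, where $\mu$ is a small constant. Aigner-Horev, Hefetz and Person recently extended this to Dirac subgraphs of random and pseudorandom graphs. We determine the optimal constant in both results. For $G(n,p)$ itself it is $\frac12$, and for spanning subgraphs of minimum degree $\alpha np$, where $\frac12<\alpha<1$, it is $\frac14(\alpha+\sqrt{2\alpha-1})$. The same bounds hold in $(n,d,\lambda)$-graphs as soon as $d/\lambda$ exceeds a constant, even if $d$ is constant. These results follow from one general theorem: a digraph has a rainbow Hamilton cycle whenever it has a well-spread, expanding fractional cycle factor that puts weight at most $1-\eps$ on every color.
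\end{abstract}

\section{Introduction}

\emph{Hamilton cycles}, that is, cycles visiting every vertex of a graph, have long been the test case for methods that find spanning structures. By Dirac's theorem, minimum degree $n/2$ forces one in a graph on $n\ge3$ vertices. By a theorem of P\'osa \cite{Posa}, the binomial random graph $G(n,p)$ contains one \emph{asymptotically almost surely} (a.a.s.) once $p\ge C\log n/n$. There is also a deterministic counterpart. An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose nontrivial eigenvalues have absolute value at most $\lambda$. Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov \cite{DMMPS} proved that such a graph is Hamiltonian if $d/\lambda$ exceeds an absolute constant.

Much work has gone into measuring how robust these theorems are. One measure is local resilience \cite{SuVu}. Both random graphs \cite{LeSu} and $(n,d,\lambda)$-graphs \cite{DKLMPS} remain Hamiltonian as long as every vertex keeps slightly more than half of its edges. A second measure comes from edge-colorings.

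\begin{defn}
An edge-coloring is \emph{globally $k$-bounded} if no color appears on more than $k$ edges. A subgraph is \emph{rainbow} if no two of its edges have the same color.
\end{defn}

The question of how large $k$ can be while forcing a rainbow Hamilton cycle goes back to Erd\H{o}s, Ne\v set\v ril and R\"odl \cite{ENR} and to Hahn and Thomassen \cite{HaTh}. Albert, Frieze and Reed \cite{AFR} showed that in $K_n$ one can take $k=\mu n$ for a small constant $\mu$, and Coulson and Perarnau \cite{CoPe} extended this to Dirac graphs. Krivelevich, Lee and Sudakov \cite{KLS} proved that $k=\mu np$ works in $G(n,p)$ for $p\gg\log n/n$, and observed that this is best possible apart from the value of $\mu$. Answering a question from \cite{CKPY}, Aigner-Horev, Hefetz and Person \cite{AHP} recently combined the two measures of robustness. They showed that a small constant $\mu$ works for all Dirac subgraphs of random and pseudorandom graphs, down to constant degree.

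A $d$-regular graph can be colored with $n-1$ colors, each used about $d/2$ times, so the constant cannot exceed $\frac12$. Bounds of this strength appear in the literature for dense graphs, under extra assumptions or with weaker conclusions. Ehard, Glock and Joos \cite{EGJ} obtain them when each color also appears a bounded number of times at each vertex. Chakraborti, Christoph, Hunter, Montgomery and Petrov \cite{CCHMP} find almost spanning rainbow structures in $K_n$ and $K_{n,n}$ for arbitrary optimally bounded colorings. Peng and Yan \cite{PeYa} find Hamilton cycles with $n-o(n)$ colors in proper, globally $\frac n8$-bounded colorings of Dirac graphs.

\medskip

In this paper we find the optimal constant in the sparse setting, for all colorings and every minimum degree. For $\frac12<\alpha\le1$ let
\[
\mu(\alpha)=\frac{\alpha+\sqrt{2\alpha-1}}{4}.
\]
This function increases from $\frac18$ to $\mu(1)=\frac12$.

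\begin{thm}\label{thm:random}
For all $\alpha\in(\frac12,1)$ and $\eps>0$ there is $C$ such that for $p\ge C\log n/n$, the graph $G=G(n,p)$ a.a.s.\ has the following properties.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(i)] Every globally $(\frac12-\eps)np$-bounded coloring of $G$ has a rainbow Hamilton cycle.
\item[(ii)] Every globally $(\mu(\alpha)-\eps)np$-bounded coloring of every spanning subgraph of $G$ with minimum degree at least $\alpha np$ has a rainbow Hamilton cycle.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:pseudo}
For all $\alpha\in(\frac12,1]$ and $\eps>0$ there is $C$ such that the following holds. Let $H$ be a spanning subgraph, with minimum degree at least $\alpha d$, of an $(n,d,\lambda)$-graph with $d\ge C\lambda$. Then every globally $(\mu(\alpha)-\eps)d$-bounded coloring of $H$ has a rainbow Hamilton cycle.
\end{thm}

The constant $\mu(\alpha)$ is optimal for every $\alpha$, and in every host graph covered by these theorems (Proposition~\ref{prop:sharp}). Dense hosts are included, but our concern is the sparse range. There the graph may have large girth, only $(1+O(\eps))n$ colors may be present, and a vertex may see just three of them.

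Both theorems come from a statement about fractional solutions. We identify a digraph on a vertex set $V$ with the bipartite graph on $V^+\cup V^-$ that has an edge $u^+v^-$ for each arc $uv$. Loops are allowed. We call $v^+$ and $v^-$ the \emph{out-slot} and the \emph{in-slot} of $v$. A \emph{weighting} $w$ assigns nonnegative reals to the edges, and the \emph{degree} $w(s)$ of a slot $s$ is the total weight of its edges. For a set $U$ of slots, $w[U]$ is the weight inside $U$ and $\partial_w(U)$ is the weight leaving $U$. We say that $w$ is \emph{$\kappa$-expanding} if $\partial_w(U)\ge\kappa|U|$ whenever $U$ contains at most half of the slots.

\begin{thm}\label{thm:main}
For all $\eps>0$ and $K\ge1$ there is $\xi>0$ such that the following holds. Suppose that an edge-colored digraph on $n\ge1/\xi$ vertices has a weighting $w$ such that
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(i)] every slot has degree $1$,
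\item[(ii)] every color has total weight at most $1-\eps$,
\item[(iii)] $w$ is $\eps$-expanding, and
\item[(iv)] $w(S,T)\le K|S||T|/n+\xi(|S|+|T|)$ for all $S\subseteq V^+$ and $T\subseteq V^-$.
\end{itemize}
Then the digraph has a rainbow directed Hamilton cycle.
\end{thm}

A rainbow Hamilton cycle is itself a weighting that satisfies (i), and satisfies (ii) with $\eps=0$. Thus, for spread and expanding weightings, the obvious linear program decides the problem up to an arbitrarily small slack.

In Section~\ref{sec:deduce} we deduce Theorems~\ref{thm:random} and~\ref{thm:pseudo} and show that they are sharp. In Section~\ref{sec:main} we reduce Theorem~\ref{thm:main} to two lemmas, which are proved in Sections~\ref{sec:cover} and~\ref{sec:close}.

\medskip

\noindent\textbf{Notation.} We write $e(S,T)$ for the number of pairs $(s,t)\in S\times T$ that form an edge, and $w(S,T)$ for their weight. We use the inequalities of Bernstein, McDiarmid and Talagrand as in \cite{McD}, and the local lemma as in \cite{AlSp}. In particular, if $Y$ is a sum of independent random variables with values in $[0,\tau]$, and $0<a\le1$, then
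\begin{equation}\label{eq:bern}
\BFP\big(|Y-\BBE Y|>a\,\BBE Y+x\big)\le2e^{-ax/(3\tau)}.
\end{equation}
Logarithms are natural, and inessential roundings are ignored.

\section{Proof of Theorems~\ref{thm:random} and~\ref{thm:pseudo}}\label{sec:deduce}

\begin{lem}\label{lem:dirac}
For all $\alpha\in(\frac12,1]$ and $\eps>0$ there is $\xi>0$ such that the following holds. Let $H$ be a graph on $n\ge1/\xi$ vertices with all degrees between $(\alpha-\xi)d$ and $2d$, in which
\begin{equation}\label{eq:mix}
e(S,T)\le d|S||T|/n+\xi d(|S|+|T|)\quad\text{for all }S,T\subseteq V(H).
\end{equation}
Then every globally $(\mu(\alpha)-\eps)d$-bounded coloring of $H$ has a rainbow Hamilton cycle.
\end{lem}

\begin{proof}
Assume that $\eps<\frac18$. Put $r_0=2\mu(\alpha)$ and $r=r_0-\eps$, and take $\xi\ll\eta\ll\eps,\alpha-\frac12$. Replace each edge by two opposite arcs of the same color. We claim that there is a weighting with all degrees $1$ and $\eta/d\le w(e)\le1/(rd)$ for every arc. By Hoffman's circulation theorem it suffices to check that
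\[
\frac{e(S,T)}{rd}-\frac{\eta\, e(S^c,T^c)}{d}\ge|S|+|T|-n\quad\text{for all }S,T.
\]
By symmetry assume that $|S|\le|T|$. Let $x=|S|/n$ and $y=1-|T|/n$, so that $x+y\le1$. As $e(S^c,T^c)\le2dyn$, we need $e(S,T)/(dn)\ge r(x-y+2\eta y)$. This is trivial if $x\le(1-2\eta)y$. Otherwise $y\le2x$ and $y\le\frac12+\eta$, and the minimum degree together with \eqref{eq:mix} gives $e(S,T)/(dn)\ge x(\alpha-y)-4\xi x$.

We have $x(\alpha-y)\ge r_0(x-y)$. Indeed, this is linear in $x$ and holds for $x\le y$, while at $x=1-y$ the difference of the two sides is $\big(y-\frac{1-\sqrt{2\alpha-1}}2\big)^2$. Hence $x(\alpha-y)\ge r(x-y)+\eps x(\alpha-\frac12-\eta)$, and the claim follows. (This calculation is the one behind Csaba's bound \cite{Csaba} on regular subgraphs of dense bipartite graphs.)

Every color now has weight at most $(r_0-2\eps)/r\le1-\eps$. By \eqref{eq:mix}, at least $(\alpha-\frac12-3\xi)d|U|$ edges leave any set $U$ of at most $n$ slots, so $w$ is $\frac\eta2(\alpha-\frac12)$-expanding. Condition (iv) holds with $K=8$ and with $8\xi$ in place of $\xi$. Thus Theorem~\ref{thm:main} applies.
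\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:random} and~\ref{thm:pseudo}]
An $(n,d,\lambda)$-graph with $\lambda\le\xi d$ has $n\ge1/\xi$, and it satisfies \eqref{eq:mix} by the expander mixing lemma. Now consider $G(n,p)$ with $d=np$. By \eqref{eq:bern}, a given pair $S,T$ violates \eqref{eq:mix} with probability at most $2e^{-\xi^2d(|S|+|T|)/24}$. So if $C$ is large, then a.a.s.\ \eqref{eq:mix} holds and all degrees are $(1\pm\xi)d$. Since \eqref{eq:mix} passes to subgraphs, Lemma~\ref{lem:dirac} gives both theorems.
\end{proof}

\begin{prop}\label{prop:sharp}
For all $\alpha\in(\frac12,1)$ and $\eps>0$ there is $\xi>0$ such that the following holds. Every graph with all degrees $(1\pm\xi)d$, where $d\ge1/\xi$, has a spanning subgraph of minimum degree at least $\alpha d$ with a globally $(\mu(\alpha)+\eps)d$-bounded coloring and no rainbow Hamilton cycle.
\end{prop}

\begin{proof}
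Take $\alpha'$ slightly larger than $\alpha$, and let $u=\sqrt{2\alpha'-1}$ and $x=(1+u)/2$. Put each vertex in a set $Y$ with probability $x$. Delete all edges with no end in $Y$, and keep each edge inside $Y$ with probability $u$. By \eqref{eq:bern} and the local lemma, there is an outcome in which every vertex has $(x\pm o(1))d$ original neighbors in $Y$, and every vertex of $Y$ keeps $(xu\pm o(1))d$ of them. Here $o(1)$ tends to $0$ with $\xi$. Since $x\ge\alpha'$ and $1-x+xu=\alpha'$, the minimum degree is at least $\alpha d$.

By double counting, $|Y|=(x\pm o(1))n$. A Hamilton cycle has at least $2|Y|-n=(u\pm o(1))n$ edges inside $Y$. Color the edges inside $Y$ evenly with $2|Y|-n-1$ colors, and give each other edge a new color. Every color class has size at most $(x^2/2+o(1))d=(\mu(\alpha')+o(1))d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin with an outline. If every color were spread over many slots, the nibble would give an almost spanning rainbow collection of paths. A color that is concentrated at a few slots will instead be handed to just one of them, at random and with the right probability. This idea appears in \cite{KaKa} and \cite{CCHMP}. Two new difficulties arise when a spanning cycle is wanted. First, a slot may have no edges outside its concentrated colors, so the random assignment has to serve every such slot without exception. Second, the assignment can destroy expansion. We therefore begin by setting aside a sparse random set of slots, many of which hold two colors, and show that these slots span a weak expander. After the nibble, this expander is used to join the paths into one cycle.

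Let $\rho$ be the absolute constant of Proposition~\ref{prop:strong}, and let $b=\rho/10^5$. We may assume that $\eps<1$. Let $d$ be a constant that is large in terms of $\eps$ and $K$, and let $\xi=d^{-2}$. From now on, asymptotic notation refers to $d\to\infty$, and implicit constants and functions depend only on $\eps$ and $K$. Put
\[
L=\log d,\qquad\gamma=L^{-\log L}.
\]
We write $\tO(x)$ for $L^{O(1)}x$, and call a quantity \emph{tiny} if it is $L^{-\omega(1)}$. Every fixed positive power of $\gamma$ is tiny, although $\gamma=d^{-o(1)}$.

\begin{defn}
A \emph{host} is a colored bipartite graph $B$ on $V^+\cup V^-$ with at most $2d$ edges at each slot and at most $d$ edges of each color, such that
\begin{equation}\label{eq:host}
e_B(S,T)\le Kd|S||T|/n+d^{2/3}(|S|+|T|)\quad\text{for all }S\subseteq V^+,\ T\subseteq V^-.
\end{equation}
Let $W$ be a weighting of the edges of $B$ within some nonempty set of slots. We call $W$ \emph{robust} if all its degrees differ from $1$ by a tiny amount and it is $L^{-O(1)}$-expanding. A color is \emph{private} if its edges of positive weight all share a slot. We call $W$ \emph{good} if it is robust, all its weights are at most $d^{2b-1}$, and every color is private or has weight at most $\sqrt\gamma$.
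\end{defn}

The first lemma separates concentrated colors from spread ones. In it, some edges are \emph{owned} by one of their two ends, and the others are \emph{free}. A \emph{bundle} is the set of all edges of one color owned by one slot.

\begin{lem}\label{lem:prepare}
The digraph in Theorem~\ref{thm:main} contains a host $B$, with a new weighting $w$ and a choice of owners, such that
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(i)] all degrees are $1$, $w$ is $\frac\eps2$-expanding, and every color has weight at most $1-\frac\eps2$;
\item[(ii)] every edge has weight at most $d^{b-1}$, and the free edges of any one color at any one slot have total weight at most $2d^{-b}$;
\item[(iii)] every bundle has weight at least $L^{-11}$ and contains all edges of its color at its owner.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:cover}
Let $B$ and $w$ be as in Lemma~\ref{lem:prepare}. Then $B$ has a rainbow matching $M_0$ whose arcs contain no directed cycle, and a good weighting of the set of uncovered slots whose support shares no color with $M_0$.
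\end{lem}

\begin{lem}\label{lem:close}
Let $W$ be a good weighting of a set of slots that is partitioned into \emph{units}, each consisting of one in-slot and one out-slot. Then the support of $W$ has a rainbow perfect matching that joins the units into a single directed cycle.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The matching $M_0$ of Lemma~\ref{lem:cover} partitions $V$ into directed paths, some of which may be single vertices. The first in-slot and the last out-slot of each path form a unit. Now apply Lemma~\ref{lem:close}.
\end{proof}

\subsection{Preliminaries}

All our random choices consist of independent \emph{trials}. A family of $nd^{O(1)}$ events is \emph{negligible} if each event has probability $d^{-\omega(1)}$ and depends on $d^{O(1)}$ trials, and each trial is relevant to $d^{O(1)}$ events. By the local lemma, such a family is avoided with probability at least $e^{-n/d}$. We may therefore also avoid one further event of probability at most $e^{-n/\sqrt d}$.

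The first lemma uses the connected-set argument of Bilu and Linial \cite{BiLi}.

\begin{lem}\label{lem:sample}
Consider a colored bipartite graph with at most $2d$ edges at each slot and in each color. Let $w'$ be the sum of a fixed weighting and of independent random weightings. Suppose that the latter live on fixed disjoint sets of at most $2d$ edges, and that each has total weight at most $\tau$. Let $w=\BBE w'$ and $0<a\le1$. Then some outcome avoids any given negligible family and satisfies
\[
|w'(F)-w(F)|\le a\,w(F)+\tau L^2m/a.
\]
Here $F$ ranges over the sets of edges at a slot or of a color (with $m=1$), and the sets of edges inside a set $U$ of slots (with $m=|U|$). The same holds for boundedly many weightings generated by the same trials.
\end{lem}

\begin{proof}
By summing over components, it suffices to consider connected sets $U$. By \eqref{eq:bern}, each inequality fails with probability at most $2e^{-L^2m/3}$, and it depends on at most $2dm$ trials. Each slot lies in at most $(2ed)^m$ connected sets of size $m$. The asymmetric local lemma applies, with parameter $e^{-L^2m/4}$ for these events and $2\BFP(A)$ for each event $A$ of the negligible family.
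\end{proof}

\begin{lem}\label{lem:tal}
Let $f=\sum a_iY_i$, where $a_i\ge0$, $\sum a_i\le A$ and $0\le Y_i\le1$. Suppose that each $Y_i$ is computed by inspecting at most $\Lambda$ trials, possibly adaptively. Suppose also that in every outcome the terms inspecting any given trial have total coefficient at most $a$. Then $f$ differs from its median by more than $t$ with probability at most $4e^{-t^2/(4aA\Lambda)}$. In particular, $\operatorname{Var}f=O(aA\Lambda)$.
\end{lem}

\begin{proof}
Let $c_j(x)$ be the total coefficient of the terms that inspect trial $j$ in outcome $x$. Then $f(x)\le f(y)+\sum_{j:x_j\ne y_j}c_j(x)$ and $\sum_jc_j(x)^2\le aA\Lambda$. Apply Talagrand's inequality.
\end{proof}

We call $f$ \emph{smooth} if this applies with $A,\Lambda\le d^{o(1)}$ and $a\le d^{-b+o(1)}$. A smooth sum is within $d^{-b/3}$ of its mean, except with probability $\exp(-d^{b/4})$.

Our smooth sums run over edges at one slot, or over the free edges of one color. Each term is $w(e)$ times a factor of size at most $d^{o(1)}$. The factor is determined by data attached to the other end and (for a free edge) the color in the first case, and to the two ends in the second. By Lemma~\ref{lem:prepare}(ii), such a sum is smooth provided that each slot and color inspects $d^{o(1)}$ trials and each trial is inspected by $d^{o(1)}$ slots and colors.

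\begin{lem}\label{lem:flow}
Let $w$ be a $\kappa$-expanding weighting with equally many in-slots and out-slots and all degrees $1\pm\nu$, where $\nu\le\kappa$. Then there is a weighting $w'=(1\pm\nu/\kappa)w$ with all degrees $1$. In particular, the support of $w$ has a perfect matching.
\end{lem}

\begin{proof}
Let $g(s)=1-w(s)$ for out-slots and $g(s)=w(s)-1$ for in-slots. We need a flow with divergence $g$ in which each edge carries at most $(\nu/\kappa)w(e)$ in either direction. Since $\sum g=0$, we have $|g(U)|\le\nu\min(|U|,|U^c|)\le(\nu/\kappa)\partial_w(U)$ for every $U$. So the flow exists.
\end{proof}

\begin{lem}\label{lem:perturb}
Let $w$ be robust on a set $\Omega$ of slots. Let $w'$ be a weighting of a set $\Omega'$ with $|\Omega'|\le1.1|\Omega|$. Suppose that for some tiny $\nu$, the degrees of $w'$ are $1\pm\nu$ and $w'[U]\le w[U\cap\Omega]+\nu|U|$ for all $U\subseteq\Omega'$. Then $w'$ is robust.
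\end{lem}

\begin{proof}
Let $w$ be $\kappa$-expanding, let $|U|\le|\Omega'|/2$, and put $U_0=U\cap\Omega$. Then $\partial_w(U_0)\ge0.8\kappa|U_0|$. The identity $\partial_w(U)=\sum_{s\in U}w(s)-2w[U]$ gives $\partial_{w'}(U)\ge0.8\kappa|U_0|+|U\setminus U_0|-o(\kappa)|U|$.
\end{proof}

In particular, robustness survives two operations. We may delete slots or edges if every remaining slot loses a tiny weight. We may also add new slots whose degrees into $\Omega$ are within a tiny amount of $1$, if every old slot gains a tiny weight.

The last lemma says that expansion is inherited by random subsets. Its proof is a fingerprint argument in the spirit of \cite{AVKK}; see \cite{DeB} for a related inheritance lemma.

\begin{lem}\label{lem:inherit}
Let $B$ be a host, and let $\Omega$ be a set of at most $nd^{0.001}$ copies of slots. Let $W\le d^{-0.98}$ be a weighting of those pairs of copies that lie over edges of $B$. Let $X\subseteq\Omega$ be a random set with at most one copy of each slot, and suppose that $p(x)=\BFP(x\in X)\ge d^{-0.02}$ for all $x$. Assume that each copy is governed by one trial, that each trial governs at most $d^{0.02}$ copies, and that no trial governs both ends of a pair of positive weight. Assume also that $\sum_yp(y)W(x,y)\le2$ for all $x$, and that for some $\kappa=L^{-O(1)}$,
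\begin{equation}\label{eq:expected}
\sum_{x\in U,\,y\notin U}p(x)p(y)W(x,y)\ge\kappa\min\big(p(U),p(\Omega\setminus U)\big)\quad\text{for all }U\subseteq\Omega.
\end{equation}
Then, except with probability $\exp(-nd^{-0.2})$, the following holds: if all degrees of $W$ within $X$ are $1\pm0.01$, then $W$ is $\frac{\kappa}{100}$-expanding on $X$.
\end{lem}

\begin{proof}
Let $\phi=d^{-0.3}$ and $t=nd^{-0.04}$. For $F\subseteq\Omega$ with $|F|\le3\phi|\Omega|$, let $U_F=\{x\in\Omega:W(x,F)\ge\phi/2\}$. There are at most $\exp(nd^{-0.29})$ such sets $F$. One trial changes each of $|U_F\cap X|$, $|X\setminus U_F|$ and $\partial(U_F\cap X)$ by at most $2d^{0.04}$, where $\partial$ is taken within $X$. By McDiarmid's inequality, except with the stated probability, all these quantities are within $t$ of their means. Fix such an outcome.

Suppose that $U\subseteq X$ has $|U|\le|X|/2$ and $\partial(U)<\kappa'|U|$, where $\kappa'=\kappa/100$. If $|U|\le nd^{-0.03}$, then \eqref{eq:host} gives $W[U]=o(|U|)$, a contradiction. Hence $t=o(\kappa|U|)$.

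Form $F$ by keeping each element of $U$ with probability $\phi$. For $x\in X$, the variable $W(x,F)/\phi$ has mean $W(x,U)$ and variance at most $2d^{-0.68}$. So we can fix $F$ with $|F|\le3\phi|\Omega|$ such that the two differ by more than $0.1$ for at most $t$ elements $x$. Let $U'=U_F\cap X$. Every other element of $U\triangle U'$ sends weight at least $0.39$ across the cut defined by $U$. Thus $|U\triangle U'|\le7\kappa'|U|$. It follows that $\partial(U')\le9\kappa'|U|$, and that $U'$ and $X\setminus U'$ both have size at least $0.9|U|$. But \eqref{eq:expected}, applied to $U_F$, gives $\partial(U')\ge\kappa(0.9|U|-t)-t$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:prepare}}

Take $j$ very large, and give each arc multiplicity $\lfloor2^jd\,w(e)\rfloor$. We halve the multiplicities $j$ times. At scale $d_i=2^id$, replace each multiplicity $m$ by $\lfloor m/2\rfloor$ or $\lceil m/2\rceil$, independently and with mean $m/2$. Apply Lemma~\ref{lem:sample} with $d_i$ in place of $d$, with $\tau=1$ and with $a=d_i^{-1/2}\log d_i$. After division by the scale, this step changes the degrees and the color weights by $O(a)$, and changes each $w[U]$ by $O(a)|U|$. These errors sum to at most $d^{-0.4}$.

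Condition (iv) gives $w(e)\le(K+2)\xi\le1/d$, so the final multiplicities are $0$ or $1$. We obtain a host $B$. Its constant weighting $1/d$ approximates $w$ to within the errors above.

Call a slot \emph{heavy} for a color if it meets at least $d^{1-b}$ edges of that color. A slot is heavy for at most $2d^b$ colors, and a color has at most $2d^b$ heavy slots. Delete every edge both of whose ends are heavy for its color. This removes at most $4d^{2b}$ edges at each slot. Let each remaining edge with a heavy end be owned by that end.

Next, round the weight of each bundle to one of the two nearest multiples of $L^{-10}$, independently and without bias, and spread the result evenly over the bundle. Delete the bundles of weight zero. By Lemma~\ref{lem:sample} with $\tau=L^{-10}$ and $a=L^{-4}$, we may assume that degrees and color weights change by $O(L^{-4})$, and each $w[U]$ by $O(L^{-4})|U|$. The result is $(\eps-o(1))$-expanding. Lemma~\ref{lem:flow} makes all degrees equal to $1$, multiplying each weight by $1\pm o(1)$. Properties (i)--(iii) follow. \qed

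\section{Proof of Lemma~\ref{lem:cover}}\label{sec:cover}

\subsection{Three matching results}

The first result lets us withdraw two colors from a fractional matching by a purely local change.

\begin{lem}\label{lem:pin}
For every $\eta\in(0,\frac14)$ there is $r$ such that the following holds. Let $x$ be a weighting of a bipartite graph between slots and colors, with degree $1$ at each slot and at most $1-2\eta$ at each color. Let $Q$ be a set of at most two colors such that the slots can be matched to colors outside $Q$. Then there is a weighting $x'$ with degree $1$ at each slot and degree $0$ on $Q$, which agrees with $x$ at all slots at distance more than $r-2$ from $Q$, and in which every color has degree at most $1-\eta$ or is used by only one slot.
\end{lem}

\begin{proof}
Choose a set $S_1$ of slots that maximizes $g(S)=|S|-(1-\eta)|N(S)\setminus Q|$. Since $|N(S)|\ge|S|/(1-2\eta)$, we have $g(S)\le2-\eta|S|$, and $g(S)<0$ if $S\neq\emptyset$ and $N(S)$ misses $Q$. Hence $|S_1|\le2/\eta$, and every component of $S_1\cup N(S_1)$ meets $Q$. Also $Q_1=Q\cup N(S_1)$ has size $O(1/\eta)$, because $g(S_1)\ge0$. Match $S_1$ into $Q_1\setminus Q$.

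By maximality, every set $S$ disjoint from $S_1$ satisfies $(1-\eta)|N(S)\setminus Q_1|\ge|S|$. So the remaining slots have a weighting that avoids $Q_1$ and has all color degrees at most $1-\eta$. Let $x'$ be such a weighting that is closest to $x$ in $\ell_1$-norm.

View $x'-x$ as a flow between colors, passing through slots, and decompose it into paths and cycles. By minimality there are no cycles and every path starts in $Q_1$. Moreover, every inner color of a path has $x'$-degree exactly $1-\eta$, as otherwise we could partly undo the rest of the path. The total flow is at most $|Q_1|$, and each color of degree $1-\eta$ has gained at least $\eta$. So every path has $O(1/\eta^2)$ edges.
\end{proof}

The second result is a local random rounding that covers \emph{every} vertex on one side. The merging step follows the bounded-dependence algorithm of \cite{CCHMP}. The repair step is a local version of the alternating random walk of \cite{GKK}.

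\begin{lem}\label{lem:round}
Fix $\eta>0$, and let $D$ be a large power of two. Consider a bipartite multigraph between \emph{clients} and colors, in which each client has degree $D$ and each color has degree at most $(1-\eta)D$. There is a random procedure that declares some clients \emph{settled} and chooses one edge at each settled client, such that:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(i)] in every outcome, the chosen edges extend to a matching that covers all clients;
\item[(ii)] each edge is chosen with probability $D^{-1}\pm D^{-2}$;
\item[(iii)] for some $\Lambda=\exp(O(\log^3D))$, in every outcome each client finds its result by inspecting at most $\Lambda$ trials, and each trial is inspected by at most $\Lambda$ clients. Moreover, $D^{O(1)}$ trials are attached to each vertex, and only those within distance $\Lambda$ of a client can affect it.
\end{itemize}
\end{lem}

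\begin{proof}
Let $D=2^k$, $\ell=\lceil5\eta^{-1}\log D\rceil$ and $\theta=D^{-2\ell-6}$. By K\"onig's theorem, the edges split into $D$ matchings, each covering all clients. We merge them in pairs, in $k$ rounds, into one matching $M$.

To merge $M'$ and $M''$, first delete each edge of $M'\cup M''$ with probability $\theta$. Then delete all components with more than $\theta^{-2}$ edges. In each remaining component keep either the $M'$-edges or the $M''$-edges, according to a fair coin attached to its first edge in a fixed order. An edge survives a round with probability between $\frac12-\theta$ and $\frac12$. Thus it lies in $M$ with probability between $(1-2k\theta)/D$ and $1/D$, and a client is uncovered by $M$ with probability at most $2k\theta$.

Next, order the edges at each color arbitrarily, and order the edges at each client uniformly at random. If $M$ matches a color $c$ to a client $s$, call the $i$th edge at $s$ the \emph{successor} of the $i$th edge at $c$. Each edge has at most one successor and at most one predecessor. A client is \emph{unsettled} if it is within distance $2\ell$ of an uncovered client, or if one of its edges ends a chain of $\ell+1$ distinct edges, each the successor of the one before. Every other client is settled and chooses its edge in $M$.

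Given $M$, trace the predecessors of an edge. A new edge has a predecessor only if it occupies one of the first $(1-\eta)D$ positions at its client. This has conditional probability at most $1-\eta$, since all previously exposed edges occupy such positions. So a client is unsettled with probability at most $2k\theta D^{2\ell+1}+D(1-\eta)^\ell\le D^{-3}$. This proves (ii).

To find the edge of a merged matching at a given vertex, it suffices to follow the alternating path through that vertex for $O(\theta^{-2})$ steps. Conversely, each vertex is reached in this way from $O(\theta^{-2})$ vertices. The repair step inspects a ball of radius $O(\ell)$. This proves (iii).

For (i), let $A$ consist of the edges at uncovered clients and all their iterated successors. Let $S$ be the set of clients that meet $A$. Edges at uncovered clients have no predecessors, so all clients in $S$ are unsettled. Put weight $1/D$ on each edge of $A$. If a covered client $s\in S$ meets $a(s)$ edges of $A$, add weight $1-a(s)/D$ to its edge in $M$. Every client in $S$ now has degree $1$.

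If $M$ matches $c$ to $s$, then $c$ and $s$ meet equally many edges of $A$. So $c$ has degree $1$ if $s\in S$, and degree $0$ otherwise. Colors not covered by $M$ have degree at most $1$. By Hall's theorem, $S$ can be matched without disturbing $M$ outside $S$.
\end{proof}

The third result is the ``nibble with reserves'' of Delcourt and Postle \cite{DePo} (see \cite[Theorem 2.8]{DePo2}), for $3$-uniform hypergraphs.

\begin{thm}\label{thm:nibble}
For every $\beta\in(0,1)$ there is $\beta'>0$ such that the following holds for large $D$. Let $G_1$ and $G_2$ be edge-disjoint $3$-uniform hypergraphs whose union has codegrees at most $D^{1-\beta}$. Let $A=V(G_1)\cap V(G_2)$, and suppose that each edge of $G_2$ has exactly one vertex in $A$. Suppose that all degrees in $G_1$, and all degrees in $G_2$ of vertices outside $A$, are at most $D$. Suppose that every vertex of $A$ has degree at least $(1-D^{-\beta})D$ in $G_1$ and at least $D^{1-\beta'}$ in $G_2$. Then $G_1\cup G_2$ has a matching that covers $A$.
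\end{thm}

\subsection{Reserving an expander}

Let $\eta=\eps/6$. For a slot $s$, let $E_s$ be the set of edges at $s$ that $s$ does not own. The \emph{ports} of $s$ are its bundles and $E_s$. Call $s$ \emph{rigid} if $w(E_s)<1/L$, and \emph{flexible} otherwise. The \emph{options} of $s$ are its bundles, together with $E_s$ if $s$ is flexible. Let $\pi$ be the probability distribution on the options of $s$ that is proportional to their weights. Thus $\pi(p)\ge L^{-11}$ for every option $p$.

Let $\Gamma$ be the bipartite graph that joins each slot to the colors of its bundles. Its maximum degree is at most $L^{11}$. For rigid $s$, let $x(s,c)$ be the probability of its bundle of color $c$. Then $x$ has degree $1$ at rigid slots and at most $1-2\eta$ at colors. Take $r$ from Lemma~\ref{lem:pin}. Call two vertices of $\Gamma$ \emph{near} if their distance is at most $2r+2$. Each vertex is near $\tO(1)$ others.

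A set $Q$ of colors is \emph{$s$-removable} if the rigid slots other than $s$ can be matched in $\Gamma$ to colors outside $Q$. These sets are the independent sets of a matroid, namely the dual of a transversal matroid. We claim that every slot $s$ has the following two properties.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(a)] Call two distinct options of $s$ \emph{adjacent} if their colors form an $s$-removable set. The resulting graph on the options is connected.
\item[(b)] For every color $c$ not owned by $s$, there is an option $p(s,c)$ whose color together with $c$ forms an $s$-removable set.
\end{itemize}
Every nonempty set $S$ of rigid slots has $|N_\Gamma(S)|\ge|S|+1$. So any single color can be avoided by a matching of all rigid slots. This proves (a) and (b) for flexible $s$, since the option $E_s$ contributes no color. If $s$ is rigid, then Hall's theorem gives a matching of the rigid slots in which $s$ receives two colors $c_1$ and $c_2$. Thus $\{c_1,c_2\}$ is $s$-removable. By augmentation in the matroid, every other color forms an $s$-removable pair with $c_1$ or with $c_2$. This proves the claim.

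\medskip

\noindent\textbf{Types.} To generate the random \emph{type} $T_s$ of a slot $s$, draw two options $p$ and $q$ independently from $\pi$. Let $T_s=\{p,q\}$ if they are adjacent, and $T_s=\{p\}$ otherwise. Every possible type has probability at least $L^{-22}$. A free edge at $s$ is \emph{special} at $s$ if its color is near $s$. For an edge $e$ at $s$, define
\[
m_s(e)=\begin{cases}
\mathbf 1[T_s=\{p(s,c)\}]\big/\BFP(T_s=\{p(s,c)\})&\text{if $e$ is special at $s$ and has color $c$},\\
\mathbf 1[p\in T_s]\big/(|T_s|\,\pi(p))&\text{if $e$ is not special and lies in an option $p$},\\
1&\text{otherwise}.
\end{cases}
\]
Then $\BBE m_s(e)=1$ and $m_s(e)=\tO(1)$. The special edges at $s$ have total weight $\tO(d^{-b})$. Hence $\sum_ew(e)m_s(e)=1\pm\tO(d^{-b})$ for every type.

\medskip

\noindent\textbf{Sampling.} In a first round, \emph{sample} each slot with probability $\gamma^2$. Give each sampled slot a random type, and declare it \emph{spare} with probability $\sqrt\gamma$. In a second round, sample each color with probability $\gamma$. For an edge $e=st$, let $h(s,e)=\gamma^{-2}w(e)m_t(e)$ if $t$ is sampled, and let $h(s,e)=0$ otherwise. If $e$ is free, multiply this by $\gamma^{-1}\mathbf 1[\text{its color is sampled}]$. Thus $\BBE h(s,e)=w(e)$. If both ends of $e$ are sampled, put $\widetilde W(e)=m_s(e)h(s,e)$. This is symmetric in $s$ and $t$.

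A sampled slot or color is \emph{kept} if no other sampled slot or color is near it. In addition, suppose that a sampled slot $t$ and a sampled color $c$ are near each other and near nothing else that is sampled. Then both are kept, provided that $t$ does not own $c$ and $T_t=\{p(t,c)\}$.

A positive term $h(s,e)$ with $e=st$ is \emph{lost} if $t$ is not kept, or if $e$ is free and its color is not kept. By the definition of $m_t$ on special edges, a term can be lost only if some further sampled slot or color is near $t$ or near the color of $e$. Let $Z$ be the set of vertices of $\Gamma$ within distance $r+1$ of a sampled slot or color.

We claim that there is an outcome with the following properties.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(R1)] For every port $p$ of every slot $s$, we have $\sum_{e\in p}h(s,e)=w(p)\pm2d^{-b/3}$. The terms whose other end is spare contribute $\sqrt\gamma\,w(p)\pm2d^{-b/3}$, and the lost terms contribute $\tO(\gamma)$.
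\item[(R2)] At every slot, the edges whose other end lies in $Z$ and the free edges whose color lies in $Z$ have $w$-weight $\tO(\gamma)$. In every color, the free edges with an end in $Z$ have $w$-weight $\tO(\gamma)$.
\item[(R3)] $\widetilde W$ is robust on the sampled slots, and the free edges of each color have $\widetilde W$-weight at most $2\gamma$.
\end{itemize}

The sums in (R1) and (R2) are smooth, and their means satisfy the stated estimates. We fix the two rounds one after the other. In the first round we require each conditional expectation, which is again smooth, to be within $d^{-b/3}$ of its mean. In the second we require each sum to be within $d^{-b/3}$ of its conditional expectation. Both families of bad events are negligible.

For (R3), let $W_1(e)=\gamma^{-2}w(e)m_s(e)m_t(e)$ be the conditional expectation of $\widetilde W(e)$ after the first round. Its degrees are $1\pm d^{-\Omega(1)}$. By smoothness, we may also require the free edges of each color to have $W_1$-weight at most $2\gamma^2$.

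To make $W_1$ expanding, we apply Lemma~\ref{lem:inherit} with one copy of each slot for each of its types. To check \eqref{eq:expected}, fix a set $U$ of copies, and write the left side as $\gamma^2\Phi$. Let $U_1$ be the set of slots with all their copies in $U$. Let $U_2$ be the set of slots with some, but not all, of their copies in $U$. An edge that leaves $U_1$ and misses $U_2$ contributes its $w$-weight to $\Phi$. Hence $\Phi\ge\partial_w(U_1)-|U_2|$.

By (a), each $s\in U_2$ has two types that share an option $p$ and are separated by $U$. Whatever the type of the other end of an edge of $p$, it is separated from one of these two. So the non-special edges of $p$ contribute at least $L^{-O(1)}$ to $\Phi$, and $\Phi\ge L^{-O(1)}|U_2|$. The two bounds together give
\[
\Phi\ge L^{-O(1)}\big(\min(|U_1|,2n-|U_1|)+|U_2|\big),
\]
which implies \eqref{eq:expected}. We may therefore take $W_1$ to be robust. In the second round, apply Lemma~\ref{lem:sample} with $\tau=2\gamma$ and $a=\sqrt\gamma$. Lemma~\ref{lem:perturb} then gives (R3).

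\medskip

Restrict $\widetilde W$ to the kept slots, and delete the free edges whose colors are not kept. By (R1), all degrees are $1\pm\tO(\gamma)$, and each slot sends weight $(1+o(1))\sqrt\gamma$ to spare slots. By double counting, the two sides differ in size by a fraction $\tO(\gamma)$, and a fraction $(1+o(1))\sqrt\gamma$ of each side is spare. Discard some spare slots to make the two sides equal. Let $X$ be the resulting set of slots, and let $W_X$ be the resulting weighting. It is robust by Lemma~\ref{lem:perturb}.

Call a term $h(s,e)$ \emph{usable} if it is not lost and the other end of $e$ lies in $X$. Then
\begin{equation}\label{eq:usable}
\text{for every port $p$ of every slot $s$, the usable terms $h(s,e)$ with $e\in p$ sum to }w(p)\pm\tO(\sqrt\gamma).
\end{equation}

\subsection{Restoring the weights}

Each slot $s\in X$, together with the kept color near it if there is one, forms a \emph{site}. Each remaining kept color forms a site by itself. The set $Q$ of a site consists of its kept color and the colors of the bundles in $T_s$, as far as these exist. We call these colors \emph{reserved}. By construction $|Q|\le2$, and the rigid slots outside the site can be matched avoiding $Q$. The \emph{zone} of a site is the set of vertices of $\Gamma$ within distance $r+1$ of it. Zones are pairwise disjoint and lie in $Z$.

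For each site, apply Lemma~\ref{lem:pin} to the rigid slots outside the site and the set $Q$. In the resulting $x'$, discard the entries below $L^{-12}$ and rescale at each slot. This increases color degrees by a factor $1+o(1)$. Every color of $Q$, and every color adjacent to a slot at which $x'\neq x$, lies in the zone together with all its neighbors. Now change $w$ as follows.
\begin{itemize}\setlength{\itemsep}{0pt}
\item Delete $X$, and delete all free edges whose colors lie in zones.
\item At each flexible slot $s$ in a zone, delete its bundles and divide the weights on $E_s$ by $w(E_s)$.
\item At each rigid slot $s$ in a zone, multiply its bundle of color $c$ by $x'(s,c)/x(s,c)$.
\end{itemize}

All multipliers are $\tO(1)$, and the multipliers applied at a slot preserve its own degree. By (R2), the remaining effects change each port, and increase the free part of each color, by at most $\tO(\gamma)$. Every edge whose weight increases has an end in $Z$. Charging the increase to its other end shows that $w[U]$ grows by at most $\tO(\gamma)|U|$. So the new weighting is robust on the slots outside $X$.

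By Lemma~\ref{lem:flow}, we obtain a weighting $w'\le\tO(w)$ of these slots with all degrees $1$, and with the following properties. Every option has $w'$-weight either $0$ or at least $L^{-13}$. For rigid $s$ we have $w'(E_s)\le2/L$. No reserved color has positive weight. Every other color has weight at most $1-\eta+o(1)$, or else has all its weight on a single bundle; in the latter case we call the bundle \emph{exclusive}.

\subsection{Distributing the colors}

Let $D$ be a power of two with $\log D=(1+o(1))(\log L)^3$, and let $\delta=1/D$. Then $\delta=\gamma^{\omega(1)}$, and the parameter $\Lambda$ of Lemma~\ref{lem:round} is $d^{o(1)}$.

Every slot outside $X$ is a client. Its options are those of positive $w'$-weight, with probabilities $\pi'$ proportional to these weights. Every color $c$ whose free edges have $w'$-weight $y_c>0$ also gives a client. This client has a \emph{pool} option $P_c$, with probability $\pi'(P_c)=y_c+\eta/4$, and an idle option with the remaining probability.

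Attach each non-exclusive bundle to its color, and attach $P_c$ to $c$. Split every other option evenly between two new dummy colors. Each color then receives total probability at most $1-\eta/2$. Represent each option $p$ by $D\pi'(p)\pm1$ edges, with $D$ edges in all at each client. Apply Lemma~\ref{lem:round} with $\eta/3$ in place of $\eta$.

Let $z(p)=\mathbf 1[\text{an edge of $p$ is chosen}]/\pi'(p)$, and let $\sigma(s)=\mathbf 1[s\text{ is settled}]$. These variables are $\tO(1)$ and have mean $1\pm\tO(\delta)$.

We must deal with one source of dependence. Call two options of the form $E_s$ or $P_c$ \emph{correlated} if the covariance of their $z$-variables exceeds $\delta$ in absolute value. Suppose that an option is correlated with $m$ others, all with the same sign. By Lemma~\ref{lem:tal}, the sum of their $z$-variables has variance $\tO(m\Lambda^2)$. So Cauchy--Schwarz gives $m\delta\le\tO(\Lambda\sqrt m)$. Thus each option is correlated with only $d^{o(1)}$ others.

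To an edge $e=st$ of positive $w'$-weight we attach one factor for each end. The factor at $s$ is $z(p)$ if $e$ lies in an option $p$ of $s$, and it is $\sigma(s)$ otherwise. There is one exception. If $e$ is free, has color $c$, and $E_s$ is correlated with $E_t$ or with $P_c$, then the factor at $s$ is $\sigma(s)$. The exceptional edges at a slot have total weight at most $d^{-b+o(1)}$. A free edge has a third factor, $z(P_c)$. Let $u(e)$ be $w'(e)$ times the product of all its factors.

If any one factor of an edge is omitted, then the product of the others has mean $1\pm\tO(\delta)$. For each port of each slot, consider the sum of $u(e)$ over the port with the factor of that slot omitted. For each color $c$, consider the sum of $u(e)$ over its free edges with $z(P_c)$ omitted. Consider also the $w$-weight of the edges at a slot whose other end is unsettled, and the $w$-weight of the free edges of a color that have an unsettled end.

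All these sums are smooth. Each of them shares trials with at most $\exp(d^{o(1)})$ others, while each deviation has probability at most $\exp(-d^{b/4})$. By the local lemma we may fix an outcome in which all of them are within $d^{-b/3}$ of their means. Then:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(U1)] Every settled slot has $u$-degree $1\pm\tO(\delta)$, and every unsettled slot has $u$-degree $0$.
\item[(U2)] The free edges of each color $c$ have $u$-weight at most $(y_c+o(1))/(y_c+\eta/4)\le1-\eta/5$.
\item[(U3)] The edges at any slot whose other end is unsettled have $w$-weight $O(\delta)$. So do the free edges of any color that have an unsettled end.
\end{itemize}
Extend the chosen edges to a matching of all clients. In this way every rigid slot outside $X$ \emph{holds} a bundle, and some flexible slots do too. The colors of the held bundles, the colors whose pool option is matched, and the reserved colors are all distinct. Every edge of positive $u$-weight lies in a held bundle, or is a free edge whose pool option is matched.

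\subsection{Completing the proof}

Give each vertex a uniformly random level in $\{1,\ldots,\gamma^{-4}\}$. An edge is \emph{ascending} if its arc goes up exactly one level. The out-slots of the top level and the in-slots of the bottom level are \emph{boundary} slots. Declare each slot \emph{optional} with probability $\gamma^4$, and declare each color \emph{late} with probability $\eta/10$. Let $A$ be the set of settled slots that are neither optional nor boundary.

We define two weightings on the ascending edges. For an edge with both ends in $A$, let $u_1(e)=u(e)/(\gamma^4(1-\gamma^4))$. If the edge is free, multiply this by $\mathbf 1[\text{its color is not late}]/(1-\eta/10)$. For an edge from $A$ to an optional slot, let $u_2(e)=u(e)/(2\gamma^4)$, provided that the edge is owned or has a late color. All other values of $u_1$ and $u_2$ are zero.

The relevant sums are smooth; at a slot we consider one sum for each possible value of its own level. So by (U1) and (U2) we may assume the following. Every slot of $A$ has $u_1$-degree $1\pm\tO(\delta)$ and $u_2$-degree at least $\eta\gamma^4/30$. Every optional slot has $u_2$-degree at most $1$. The free edges of each color have weight at most $1$ under each of $u_1$ and $u_2$. Finally, (U3) holds with ``unsettled, optional or boundary'' in place of ``unsettled'' and with $O(\gamma^4)$ in place of $O(\delta)$.

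Represent a free edge $st$ of color $c$ by the triple $\{s,t,c\}$. Represent an owned edge by its two ends and a new vertex. Put each triple in $G_i$ independently with probability $Du_i(e)$, for $i=1,2$. Every expected codegree is at most $d^{-b+o(1)}$. By \eqref{eq:bern} and the local lemma, we may assume that all degrees are within $D^{0.6}$ of their means and all codegrees are at most $D^{1/2}$. Since $\gamma=D^{-o(1)}$, Theorem~\ref{thm:nibble} applies with $\beta=\frac14$ and with $D+D^{0.7}$ in place of $D$.

We obtain a matching $M_0$ that covers $A$ and avoids $X$. It is rainbow, because each held color is used at a single slot and each free color is a vertex of the hypergraph. It contains no directed cycle, because its edges are ascending.

Let $\Pi$ be the set of uncovered slots outside $X$. For $s\in\Pi$, let $p$ be its held bundle if $s$ is rigid, and let $p=E_s$ if $s$ is flexible. For each usable term $h(s,e)$ with $e\in p$, give $e$ the weight $h(s,e)/w(p)$. Let $W$ be the sum of these weights and $W_X$. By \eqref{eq:usable}, each slot of $\Pi$ has degree $1\pm\tO(\sqrt\gamma)$.

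The new weights are at most $\tO(\gamma^{-3})w(e)$, and every slot of $\Pi$ is unsettled, optional or boundary. Hence each slot of $X$, and the free part of each color, gains weight only $\tO(\gamma)$. By Lemma~\ref{lem:perturb}, $W$ is robust. Its weights are at most $d^{b-1+o(1)}$.

Its support contains three kinds of colors. A kept color appears only on free edges, and has weight $\tO(\gamma)$. The color of a bundle in the type of a slot of $X$ is private. So is the color of a bundle held by a slot of $\Pi$. None of these colors appears in $M_0$. Thus $W$ is as required. \qed

\section{Proof of Lemma~\ref{lem:close}}\label{sec:close}

We will find a small, very strong expander inside the support of $W$. We then join all units into paths whose ends lie in this expander, and close the paths into a cycle there.

\subsection{Hamilton cycles in strong expanders}

We need the following uncolored tool, for which we include a proof. As in \cite{DMMPS}, a routing network is embedded by the method of Friedman and Pippenger \cite{FrPi}, with rolling back \cite{DKN}. The network here is modeled on Pippenger's recursive superconcentrators \cite{Pip}.

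\begin{prop}\label{prop:strong}
There is $\rho\in(0,1)$ such that the following holds for all $\Delta\ge1/\rho$. Suppose that in a digraph on $n$ vertices every slot has degree between $(1-\rho)\Delta$ and $\Delta^4$, and that $e(S,T)\le\Delta|S||T|/n+\rho\Delta(|S|+|T|)$ for all $S\subseteq V^+$ and $T\subseteq V^-$. Then the digraph has a directed Hamilton cycle.
\end{prop}

\begin{proof}
In this proof all implicit constants are absolute. Let $J$ be a large constant, and let $\rho$ be small in terms of $J$. Note that $n\ge(1-\rho)\Delta$ is large. Put $m=n/10^5$, $m_0=3\sqrt\rho\,n$ and $q=\lfloor n/(2J)\rfloor$. From $e(S,T)\ge(1-\rho)\Delta|S|-e(S,V^-\setminus T)$ we get
\begin{equation}\label{eq:joined}
e(S,T)\ge\Delta|S||T|/(2n)\quad\text{whenever }|S|,|T|\ge m_0.
\end{equation}

Form $q$ disjoint blocks of $2J$ vertices. From each block, at random, send $J$ vertices to $V_0$ and one to each of $V_1,\ldots,V_J$. By \eqref{eq:bern} and the local lemma, we may assume that every slot has at least $\Delta/3$ neighbors in $V_0$ and at least $\Delta/(3J)$ in each $V_j$.

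Then every set $X$ of at most $2m$ slots has at least $4000|X|$ neighbors in $V_0$. Otherwise the larger side $S$ of $X$ and its neighborhood $T$ in $V_0$ would satisfy $\Delta|S|/3\le e(S,T)\le(0.08+8001\rho)\Delta|S|$.

\medskip

\noindent\emph{Growing trees.} We maintain a set $U\subseteq V_0$ of used vertices, each added as a \emph{child} of an adjacent slot. Writing $\mathrm{ch}(s)$ for the number of children of $s$, we maintain the invariant
\[
|(N(X)\cap V_0)\setminus U|\ge\sum_{s\in X}(2000-\mathrm{ch}(s))\quad\text{for all sets $X$ of at most $2m$ slots}.
\]
It holds initially, and it is preserved when a childless vertex is removed from $U$.

If $|U|<m$ and $\mathrm{ch}(s)<2000$, then we can give $s$ a new child. Indeed, the sets with equality have size at most $m$, so by submodularity they are closed under unions. Let $X$ be the largest such set that avoids $s$. The invariant for $X\cup\{s\}$ shows that $s$ has an unused neighbor in $V_0\setminus N(X)$, and adding this neighbor preserves the invariant. Below, no slot gets more than $1010$ children, and we will check that $|U|<m$ throughout.

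\medskip

\noindent\emph{Wires.} Given $g\le3q$ out-slots and at most $g$ in-slots, we can reach each of the in-slots from a different out-slot by disjoint directed paths, called \emph{wires}, using $O(g\log(n/g))$ new vertices. Suppose that $j$ in-slots remain. Grow binary in-trees from them, and binary out-trees from $j$ remaining out-slots, until each side has at least $m_0$ leaves. The depth is $O(\log(n/j))$, and the trees have $O(m_0+j)$ vertices. By \eqref{eq:joined}, an edge joins the two sets of leaves. Keep the resulting wire, remove the rest of the trees, and repeat.

\medskip

\noindent\emph{Routes.} A \emph{node} is an arc $xy$ between two used vertices. A \emph{route} from an out-slot $s$ to an in-slot $t$ is a sequence of nodes $x_1y_1,\ldots,x_jy_j$ such that $sy_1,x_1y_2,\ldots,x_{j-1}y_j,x_jt$ are arcs. To \emph{activate} the route is to replace its nodes by these $j+1$ arcs.

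Let $S$ and $T$ be sets of at most $k\le3q$ out-slots and in-slots, respectively. We claim that we can build a \emph{network} of routes from $S$ to $T$, with $O(k\log(n/k))$ nodes in all, that has three properties. Any two subsets of $S$ and $T$ of size at least $k/100$ are joined by a route. Routes with different starts and different ends share no node. The nodes can be ordered so that every route is increasing.

To see this, grow a binary tree of nodes from each $s\in S$. Give $s$ a child $y$, and give the in-slot of $y$ a child $x$, which creates a node $xy$. Then continue in the same way, twice, from the out-slot of $x$. Grow trees from $T$ symmetrically. Stop when each tree has between $m/(200k)$ and $m/(100k)$ leaves. This uses fewer than $m/10$ vertices.

Each arc from the tail of a leaf of an $S$-tree to the head of a leaf of a $T$-tree defines a route. By \eqref{eq:joined}, a uniformly random arc of the digraph defines a route between two given subsets of size at least $k/100$ with probability $\Omega(1)$. There are at most $4^k$ pairs of subsets, so some $O(k)$ arcs serve all of them. Keep the corresponding routes, and remove all other nodes. This proves the claim.

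\medskip

\noindent\emph{Reducing the number of paths.} An \emph{$(I,O)$-system} is a nonempty family of disjoint directed paths whose first in-slots lie in $I$ and whose last out-slots lie in $O$. Suppose that $|I|,|O|\le k$, where $1000\le k\le3q$. We build a set $A$ of $O(k\log^2(n/k))$ new vertices, and sets $I',O'$ of at most $0.9k$ slots, with the following property. Every $(I,O)$-system disjoint from $A$ extends to an $(I',O')$-system that covers exactly its own vertices and $A$.

Create $\lfloor0.7k\rfloor$ \emph{entry} nodes and equally many \emph{exit} nodes. To start such a node, we take a child of a fresh slot of $V_7\cup\cdots\cup V_J$. Build three networks: $N_1$ from the tails of the entry nodes to $I$, $N_2$ from $O$ to $I$, and $N_3$ from $O$ to the heads of the exit nodes.

Let $O_0\subseteq O$ be maximal subject to having fewer than $k/100$ elements and having routes to at most $|O_0|$ exit nodes. Then any at most $0.6k$ slots of $O\setminus O_0$ can be routed to distinct exit nodes. Otherwise, adding a set that violates Hall's condition to $O_0$ would give a set of at least $k/100$ slots that reaches at most $0.61k$ exit nodes, contrary to the first property of $N_3$. Give each slot of $O_0$ an additional exit node of its own, whose head is a child of that slot. Do the same for $I$ and the entry nodes.

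Order all the nodes as follows: the entry nodes, $N_1$, $N_2$, $N_3$, and the exit nodes. Cut this list into consecutive groups of $\lfloor k/10\rfloor$ nodes, where the last group may be smaller. Join the tail of each node outside the first group by a wire from the head of a different node of the preceding group. There are $O(\log(n/k))$ groups, so the nodes and wires form a set $A$ of the stated size.

Let $I'$ consist of the in-slots of the heads of the entry nodes and of the tails in the first group. Let $O'$ consist of the out-slots of the tails of the exit nodes and of the heads that start no wire. Both sets have size at most $0.81k$.

Now consider an $(I,O)$-system of $t\le k$ paths. Call $\lfloor t/2\rfloor$ of them red and the rest blue. Activate a maximal family of routes in $N_2$ from distinct ends of red paths to distinct starts of blue paths. Fewer than $k/100$ red ends are left, so at most $0.6k$ ends and at most $0.6k$ starts remain in all. Route the remaining ends to distinct exit nodes, and route distinct entry nodes to the remaining starts. Activate these routes, and delete the arcs of the entry and exit nodes involved.

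All in-degrees and out-degrees are now at most one, and all paths start in $I'$ and end in $O'$. To see that there is no cycle, insert the red paths into the order between $N_1$ and $N_2$, and the blue paths between $N_2$ and $N_3$. Then every wire and every activated arc leads forward. This proves the property.

\medskip

\noindent\emph{The cycle.} Start with $k=3q$, with $I$ the in-slots of $V_1\cup V_2\cup V_3$, and with $O$ the out-slots of $V_4\cup V_5\cup V_6$. Repeat the reduction, replacing $k$ by $\lfloor0.9k\rfloor$ each time, until $k<1000$. This uses $O(q\log^2(n/q))=O(n\log^2J/J)$ vertices, and at most $42q$ fresh slots.

For every pair $s\in O$, $t\in I$ at the last stage, build a route from $s$ to $t$ with an odd number of nodes. To do so, grow two trees of nodes of consecutive depths, each with between $m_0$ and $4m_0$ leaves, and apply \eqref{eq:joined}. Wire all these nodes into one directed cycle $C$, route after route and each route in its own order. Lengthen the last wire by fewer than $3q$ vertices, so that $3q$ divides $n-|U|$. This stage uses $O(\log^2n)+3q$ vertices. Hence $|U|<m$ throughout, if $J$ is large.

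The cycle $C$ can absorb any disjoint $(I,O)$-system of the last stage. Indeed, suppose that a path runs from $t$ to $s$. Activating the route from $s$ to $t$ replaces the segment $x_1y_1\rightsquigarrow x_2y_2\rightsquigarrow\cdots\rightsquigarrow x_jy_j$ of $C$ by
\[
x_1y_2\rightsquigarrow x_3y_4\rightsquigarrow\cdots\rightsquigarrow x_j\,t\rightsquigarrow s\,y_1\rightsquigarrow x_2y_3\rightsquigarrow\cdots\rightsquigarrow x_{j-1}y_j,
\]
because $j$ is odd.

It remains to cover $V\setminus U$ by an $(I,O)$-system of the first stage. Partition $V\setminus U$ into layers of size $3q$; there are at most $0.7J$ of them. Let the first layer be $V_1\cup V_2\cup V_3$ and the last be $V_4\cup V_5\cup V_6$, and let every other layer contain one of $V_7,\ldots,V_J$.

Consider two consecutive layers. A set $S$ of at most $m_0$ slots on either side satisfies Hall's condition, since otherwise $\Delta|S|/(3J)\le(m_0/n+2\rho)\Delta|S|$. Together with \eqref{eq:joined}, this gives Hall's condition for all sets. Perfect matchings between consecutive layers form the required system.
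\end{proof}

\subsection{Two further lemmas}

\begin{lem}\label{lem:pair}
Let $H$ be a subgraph of a host, with at least $nd^{1-5b}$ edges. Then $H$ has a subgraph $R$ with $k$ slots on each side, where $nd^{-0.011}\le k\le nd^{-0.01}$, that satisfies the hypotheses of Proposition~\ref{prop:strong} (with $k$ in place of $n$) and in which any two edges of the same color intersect.
\end{lem}

\begin{proof}
Keep each edge of $H$ with probability $d^{-0.985}$. By Lemma~\ref{lem:sample} with $a=\frac12$, we obtain a graph with at least $nd^{0.015-5b}/3$ edges and at most $4d^{0.015}$ edges at each slot and in each color, in which
\begin{equation}\label{eq:thin}
e(S,T)\le2Kd^{0.015}|S||T|/n+3L^2(|S|+|T|).
\end{equation}
Restrict it to $k_0=\lfloor nd^{-0.01}\rfloor$ random slots on each side. Then delete every edge for which a disjoint edge of the same color is present. Given that an edge is present, it is deleted with probability at most $4d^{-0.005}$. So in some outcome at least $k_0d^{0.005-6b}$ edges remain. We work in this graph.

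Let $\rho'=\rho/2$ and $k_1=nd^{-0.012}$. Among all pairs $(A,A')$ of sets on opposite sides with $|A|=|A'|\ge k_1$, choose one that maximizes $e(A,A')/|A|^{2-\rho'}$. Let $R$ be the graph induced by this pair, and let $k=|A|$ and $\Delta=e(A,A')/k$. By maximality and \eqref{eq:thin},
\[
d^{0.005-6b}(k/k_0)^{1-\rho'}\le\Delta\le3Kd^{0.005}k/k_0.
\]
Hence $k/k_0\ge d^{-7b/\rho'}\ge d^{-0.0002}$ and $\Delta\ge d^{0.004}$. In particular, all degrees are at most $\Delta^4$.

By maximality, any two slots on opposite sides of $R$ have degree sum at least $(2-\rho'-1/k)\Delta$. Each side contains a slot of degree at most $\Delta$, so all degrees are at least $(1-\rho)\Delta$.

Finally, let $S$ and $T$ lie on opposite sides of $R$, with $|S|\le|T|$. If $|S|<k_1$, then \eqref{eq:thin} gives $e(S,T)\le\rho\Delta|T|$. Otherwise, maximality and averaging over the $|S|$-subsets of $T$ give $e(S,T)\le\Delta|T|(|S|/k)^{1-\rho'}\le\Delta|T|(|S|/k+\rho')$.
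\end{proof}

\begin{lem}\label{lem:hall}
Consider robust weightings of disjoint sets of slots of a host, each set having equally many in-slots and out-slots. Suppose that in their sum every color is private or has tiny weight. Then the support of the sum has a rainbow perfect matching.
\end{lem}

\begin{proof}
Let $W$ be the sum, and let $\nu$ be a tiny bound on the weights of the non-private colors. Independently for each such color, keep at most one of its edges, choosing $e$ with probability $W(e)/\nu$, and give the chosen edge weight $\nu$. By Lemma~\ref{lem:sample} with $\tau=\nu$ and $a=\sqrt\nu$, and by Lemma~\ref{lem:perturb}, we may assume that all the weightings stay robust. Lemma~\ref{lem:flow} gives perfect matchings, and their union is rainbow.
\end{proof}

\subsection{Completing the proof}

Let $N$ be the number of units. Summing the degrees and using \eqref{eq:host} gives $N\ge nd^{-2b}/(2K)$. Delete the edges that join the two slots of a unit.

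Split the non-private colors at random into four groups. Let $W_i$ agree with $W$ on the private colors, equal $4W$ on the $i$th group, and vanish on the other groups. By Lemmas~\ref{lem:sample} and~\ref{lem:perturb}, we may assume that $W_1,\ldots,W_4$ are robust. We will use each $W_i$ for one rainbow matching, and the four matchings will be disjoint. Their union is then automatically rainbow.

\medskip

\noindent\textbf{Reservoirs.} Put each unit independently into at most one of four \emph{reservoirs} $U_1,\ldots,U_4$, with probabilities $\gamma^{1/2},\gamma^{1/2},\gamma^{1/4},\gamma^{1/4}$, respectively. We may assume that the $W_i$-weight from each slot to each reservoir is within $d^{-0.4}$ of its mean. By Lemma~\ref{lem:inherit}, we may also assume that $\gamma^{-1/4}W_2$ is robust on $U_3$ and that $\gamma^{-1/4}W_3$ is robust on $U_4$.

By double counting, the $W_1$-weight from the out-slots of $U_1$ to the in-slots of $U_2$ is at least $\gamma N/4$. So these slots span at least $nd^{1-5b}$ edges of the support of $W_1$. Lemma~\ref{lem:pair} gives a graph $R$ among these edges, with $k$ slots on each side. Let $A_1\subseteq U_1$ and $A_2\subseteq U_2$ be the sets of units that contain the slots of $R$.

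\medskip

\noindent\textbf{Layers.} Partition the units outside the reservoirs into $k$ blocks, each of size $J$ or $J+1$. Then $d^{0.009}\le J\le d^{0.011}$. Delete the edges inside blocks from $W_4$. This weighting stays robust, also when restricted to the units outside the reservoirs.

In each block, send one random unit to each of the \emph{layers} $1,\ldots,J$. Thus each layer has exactly $k$ units. Send every other unit, including those in the reservoirs, to one of the \emph{cells} $1,\ldots,J-1$, uniformly at random. For $1\le j<J$, \emph{gap} $j$ consists of the out-slots of layer $j$, the in-slots of layer $j+1$, and both slots of each unit in cell $j$. We can choose the outcome so that:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(L1)] for $i=2,3,4$ and every slot, its $JW_i$-weight to each layer is within a tiny amount of $1$, and its $JW_i$-weight to each cell is tiny;
\item[(L2)] for each $j$, $JW_4$ is robust on the out-slots of layer $j$ and the in-slots of layer $j+1$;
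\item[(L3)] for each non-private color, its edges with both ends in the same gap have tiny total $JW_4$-weight.
\end{itemize}

By \eqref{eq:bern}, the failures of (L1) form a negligible family. Property (L2) then follows from Lemma~\ref{lem:inherit}, with the blocks as trials.

For (L3), fix a color, and note that every edge has $JW_4$-weight at most $d^{-0.98}$. Call a trial (a block or a reservoir unit) \emph{busy} if its slots meet more than $d^{0.6}$ edges of this color. There are at most $2d^{0.4}$ busy trials. They span at most $d^{0.83}$ edges, which have tiny total weight. Condition on the busy trials. Every other edge lies within a gap with probability at most $2/J$, so the expected weight of such edges is at most $8\sqrt\gamma$. The squares of the Lipschitz constants sum to at most $2d^{1+0.6-1.96}$. By McDiarmid's inequality, the failures of (L3) are negligible too.

\medskip

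\noindent\textbf{Joining the units.} To the slots of $U_3$, add the out-slots of layer $J$ and the in-slots of $A_1$. Use the weights $\gamma^{-1/4}W_2$ on the edges with at least one end in $U_3$. Each new slot has degree within a tiny amount of $1$, and each old slot gains only $O(\gamma^{1/4})$. So this weighting is robust by Lemma~\ref{lem:perturb}. Its non-private colors have weight $O(\gamma^{1/4})$.

Lemma~\ref{lem:hall} gives a rainbow perfect matching. It consists of $k$ disjoint paths from layer $J$ to $A_1$ through $U_3$, and of some cycles inside $U_3$, which we discard. In the same way, $W_3$ gives $k$ disjoint paths from $A_2$ to layer $1$ through $U_4$.

Remove from the cells all units on these paths, including those of $A_1\cup A_2$. In each gap, use the weights $JW_4$ on the edges with at least one end in a layer. By (L1), (L2) and Lemma~\ref{lem:perturb}, each gap is robust, and it has equally many in-slots and out-slots. By (L3) and Lemma~\ref{lem:hall}, the union of the gaps has a rainbow perfect matching. In gap $j$, this matching joins layer $j$ to layer $j+1$ by $k$ paths that cover the remaining units of cell $j$.

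All units now lie on $k$ disjoint paths from $A_2$ to $A_1$. The uncovered slots are exactly those of $R$, so $R$ defines a digraph on these $k$ paths. By Proposition~\ref{prop:strong}, this digraph has a Hamilton cycle. Its edges form a matching in $R$, and hence have distinct colors. This joins all the units into one rainbow cycle. \qed

\section{Concluding remarks}

We have determined the optimal global color bound for rainbow Hamilton cycles in random and pseudorandom graphs, and in their spanning subgraphs of any given relative minimum degree above $\frac12$. The slack in Theorem~\ref{thm:main}(ii) cannot be removed. By \cite{CCHMP}, there are $n\times n$ arrays in which every symbol appears $n$ times and every partial transversal misses $\Omega(\sqrt n)$ rows. We made no attempt to optimize the dependence of $\xi$ on $\eps$, and it would be interesting to know how quickly $\eps$ may tend to zero with the degree.

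The theorems of \cite{AFR} and \cite{AHP} allow more general constraints, in which each edge conflicts with at most $\mu d$ arbitrary other edges. Our proof uses the fact that color conflicts form disjoint cliques, since this is what turns the distribution of concentrated colors into a bipartite matching problem. It does not determine the optimal constant for arbitrary conflicts, and we leave this as an open problem.

\end{document}
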